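# A short proof of the Büchi–Kamp theorem for one-clock alternating timed automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishna, Madnani and Pandya proved that one-clock alternating timed automata with loop-free resets, the temporal logic RatMTL, and the monadic logics QkMSO (k ≥ 4) define the same languages of finite timed words. We prove this by a cycle of three translations, each essentially one formula. No normal form, untiming construction, removal of alternation or complementation of timed automata is needed. We also lower four variables to three, which is optimal, and derive the same authors' other expressive equivalences.

## 1. Known results and what is new

**Theorem 1** (Krishna, Madnani, Pandya [1, 2]). *For a language of finite timed words, the following are effectively equivalent:*

- (a) *it is accepted by a one-clock alternating timed automaton with loop-free resets;*
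- (b) *it is definable in RatMTL;*
- (c) *it is definable in Q4MSO;*
- (d) *it is definable in QkMSO for some k.*

The automata are due to Ouaknine and Worrell [5] and to Lasota and Walukiewicz [6]. RatMTL was introduced in [3], where its star-free fragment was matched with partially ordered automata. A two-way analogue of Theorem 1 is proved in [4], through a different temporal logic. The simplest earlier proof of Theorem 1 known to me is that of [1], which makes four translations.

**The new proof** is the cycle (a) ⇒ (b) ⇒ (c) ⇒ (d) ⇒ (a), in which (c) ⇒ (d) is trivial. It rests on two observations.

1. Instead of following runs, compute the *set of locations that accept the rest of the word*. This set is given by a product in a finite monoid, and the modality Rat evaluates exactly such products. The automaton is never transformed.
2. A whole block of metric quantifiers, or its negation, can be run by one deterministic finite automaton that consults the clock. So the monadic logic translates directly into automata.

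| Translation | In [1] | Here |
|---|---|---|
| automata → RatMTL | island normal form and its homomorphism lemma; witness alphabets; untiming, with a correspondence of runs; determinisation; expressions for pairs of states | identity (3) |
| RatMTL → Q4MSO | name the ends of the window | the same, formula (4) |
| out of QkMSO | Büchi's theorem, then conversion of the DFA into RatMTL and substitution for witnesses | Büchi's theorem, then transition formula (5) |
| RatMTL → automata | timed gadgets with cases on the interval; complementation; elimination of witnesses | not needed |

Section 3 is the entire proof of Theorem 1. The later sections are additions. Section 4 shows that Q3MSO already suffices; the best bound I know in the literature is four [1, 2]. Section 5 proves the remaining expressive equivalences of [1].

**Borrowed ideas.** Cutting a word at region boundaries, labelling positions by regions, and formula (4) come from [1, 3]. That an alternating automaton is deterministic when read backwards is classical for untimed words [7, 8]. Checking subformulas by spawning threads is standard [5].

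The only result used without proof in Sections 3 and 4 is the theorem of Kleene, Büchi, Elgot and Trakhtenbrot (see [9]): *on finite untimed words, regular expressions, finite automata, finite monoids and MSO[<] effectively define the same languages.*

## 2. Definitions

Fix a finite set Σ of propositions. A *letter* is a nonempty subset of Σ. A *timed word* is a sequence $\rho=(\sigma_1,\tau_1)\cdots(\sigma_n,\tau_n)$ with $n\ge1$, letters $\sigma_j$, and reals $0=\tau_1\le\dots\le\tau_n$. Intervals have endpoints in $\mathbb N\cup\{\infty\}$. The *window*
$$\mathrm{Win}_I(i)=\{j>i:\tau_j-\tau_i\in I\}$$
is a possibly empty block of consecutive positions.

If $c$ bounds the finite endpoints in use, the *regions* $R_1,\dots,R_m$ are $\{0\},(0,1),\{1\},\dots,\{c\},(c,\infty)$, in this order. Every interval in use is a union of regions.

A formula defines the set of timed words in which it holds at position 1.

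### RatMTL

Formulas are built from propositions by Boolean connectives and two strict-future modalities. Let $S$ be a finite set of formulas already built, and let $L$ be a regular language over $2^S$. The *label* of a position is the set of members of $S$ true there.

- $\mathsf{Rat}_I L$ holds at $i$ if the labels along $\mathrm{Win}_I(i)$ spell a word of $L$.
- $\mathsf{FRat}_{I,L}\,\varphi$ holds at $i$ if $\varphi$ holds at some $j\in\mathrm{Win}_I(i)$ such that the labels of $i+1,\dots,j-1$ spell a word of $L$.

In [1], $L$ is written as an expression over $S$, and a position matches any formula true there. This is equivalent. In one direction, replace a formula by the sum of the labels containing it. In the other, replace a label by the conjunction describing it.

### QkMSO (forward)

A formula, also called a *time constraint*, has one free variable $t$ and the form
$$\psi(t)=\mathcal Q_1y_1{\in}t{+}I_1\ \cdots\ \mathcal Q_ly_l{\in}t{+}I_l\ \ \varphi(t,y_1,\dots,y_l),\qquad 0\le l<k .$$
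Each $\mathcal Q$ is ∃ or ∀. The *metric quantifier* $\mathcal Q\,y{\in}t{+}I$ ranges over positions $y\ge t$ with $\tau_y-\tau_t\in I$.

The body $\varphi$ is an MSO[<] formula whose first-order quantifiers range over positions after $t$. Its unary predicates are propositions and time constraints already built. The case $l=0$ gives closure under Boolean connectives.

### Automata

An automaton has a finite set $Q$ of locations, an initial location $q_0$, and final locations $F$. For each location $q$ and letter $a$, it has a positive Boolean combination $\delta(q,a)$, possibly true or false, of atoms $p$, $x.p$ and $x\in I$, where $p\in Q$. A reset $x.\theta$ of a compound formula is pushed to the atoms, with guards evaluated at 0.

A *thread* is a pair $(q,d)$ whose clock value $d$ grows with time. On reading $a$, the thread chooses a set of atoms that satisfies $\delta(q,a)$ and whose guards hold for $d$. It is replaced by $(p,d)$ for each chosen $p$, and by $(p,0)$ for each chosen $x.p$. A word is accepted if, starting from $(q_0,0)$, the choices can be made so that all threads left at the end are in $F$.

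Since threads evolve independently, this semantics is a backward recursion. For $i\le j$, let $W(i,j)$ be the set of $q$ such that the thread $(q,\tau_j-\tau_i)$, started just after position $j$, accepts the rest of the word. Put $V(i)=W(i,i)$. Define $f_{a,d,Y}:2^Q\to2^Q$ by
$$f_{a,d,Y}(X)=\{q:\ \delta(q,a)\text{ is true when } p,\ x.p,\ x{\in}I\text{ are read as } p{\in}X,\ p{\in}Y,\ d{\in}I\}.$$
Then
$$W(i,n)=F,\qquad W(i,j-1)=f_{\sigma_j,\ \tau_j-\tau_i,\ V(j)}\big(W(i,j)\big)\quad(i<j\le n),\tag{1}$$
$$\rho\text{ is accepted}\iff q_0\in f_{\sigma_1,0,V(1)}\big(V(1)\big).\tag{2}$$

Resets are *loop-free* if no cycle of the transition graph contains a reset. Equivalently, locations have integer *levels* that never increase along a transition and strictly decrease at a reset. (As the level of $q$, take the number of locations reachable from $q$, including $q$.)

Section 4 of [1] phrases this condition in terms of partially ordered "islands", entered only by resets at a header location. This gives the same languages. Heights of islands are levels. Conversely, give $q_0$ and each reset target its own header and its own copy of the locations it reaches without a reset.

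## 3. Proof of Theorem 1

### Step 1. From automata to RatMTL

Let $g$ assign to each position of each timed word an element of a fixed finite set. Call $g$ *observable* if each condition $g(i)=\mu$ is expressed by a RatMTL formula at $i$. The letter $\sigma_i$ is observable, and there are two closure rules.

- Any function of finitely many observables is observable, by Boolean connectives.
- If an observable $g$ takes values in a finite monoid, then $i\mapsto\prod_{j\in\mathrm{Win}_I(i)}g(j)$ is observable, with factors in increasing order of $j$. Indeed, the sequences with a given product form a regular language, so one $\mathsf{Rat}_I$ expresses each value.

We show by induction on $|Q|$ that $V$ is observable. The initial location plays no role here, and the case $Q=\emptyset$ is trivial.

Let $Q'$ be the set of locations of non-maximal level. These form a smaller automaton, so $V(j)\cap Q'$ is observable. Choose $d_r\in R_r$ and put
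$$g_r(j)=f_{\sigma_j,\ d_r,\ V(j)} .$$
This is an element of the finite monoid of maps $2^Q\to2^Q$ under composition. All reset targets lie in $Q'$, so $g_r(j)$ is a function of $\sigma_j$ and $V(j)\cap Q'$. Hence $g_r$ is observable.

The map $f_{a,d,Y}$ depends on $d$ only through its region. Unfolding (1) and grouping the factors by region therefore gives
$$V(i)=\Big(\prod_{j\in\mathrm{Win}_{R_1}(i)}g_1(j)\Big)\circ\cdots\circ\Big(\prod_{j\in\mathrm{Win}_{R_m}(i)}g_m(j)\Big)\,(F).\tag{3}$$
By the two rules, $V$ is observable. By (2), acceptance is a function of $\sigma_1$ and $V(1)$, so it is definable in RatMTL.

### Step 2. From RatMTL to Q4MSO

We use induction on the formula. Propositions and connectives are immediate.

For a modality, the members of $S$ are already time constraints. Relativising an MSO definition of $L$ gives a formula $L[y,z]$ saying that the labels of $y,\dots,z$ spell a word of $L$. Then $\mathsf{Rat}_IL$ is
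$$\exists y{\in}t{+}I\ \exists z{\in}t{+}I\ \forall u{\in}t{+}I\ \big(t<y\le z\ \wedge\ (u=t\vee y\le u\le z)\ \wedge\ L[y,z]\big).\tag{4}$$
If $L$ contains the empty word, add the disjunct $\forall u{\in}t{+}I\,(u=t)$.

Likewise, $\mathsf{FRat}_{I,L}\,\varphi$ is $\exists y{\in}t{+}I\,\big(t<y\wedge\varphi(y)\wedge L[t+1,y-1]\big)$.

### Step 3. From QkMSO to automata

A *test* $T$, over an automaton with loop-free resets, assigns to each letter $a$ a positive Boolean combination $T(a)$ of atoms $x.p$. It *holds at $i$* if $T(\sigma_i)$ is true when $x.p$ is read as $p\in V(i)$.

Propositions and their negations are tests, with each $T(a)$ true or false. Tests are closed under ∧ and ∨, by taking disjoint unions of automata.

We show by induction that every time constraint $\psi$, and its negation, is equivalent to a test. Let $P$ be the set of unary predicates in the body of $\psi$, and let $B_j\subseteq P$ consist of those true at $j$. By induction, for each $B\subseteq P$ there is a test $T_B$ that holds at $j$ exactly when $B_j=B$.

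Given $i$, form the untimed word $e_i\cdots e_n$, where
$$e_j=(B_j,\ \text{the region of }\tau_j-\tau_i).$$
On this word, "$\psi$ holds at $i$" is an ordinary MSO sentence, independent of $\rho$ and $i$. The variable $t$ is the first position, and both the predicates of $P$ and the conditions $y\in t+I$ are read off the letters. Take a complete DFA for this sentence, with initial state $s_0$ and transitions $s\cdot e$.

Add its states as locations on a new top level, keeping its final states, and put
$$\delta(s,a)=\bigvee_{B,R}\Big(T_B(a)\ \wedge\ x\in R\ \wedge\ s\cdot(B,R)\Big).\tag{5}$$
Resets occur only inside the $T_B$, so they remain loop-free.

When (5) is evaluated in (1), the first two conjuncts hold exactly for $(B,R)=e_j$. Thus $s\in W(i,j-1)$ if and only if $s\cdot e_j\in W(i,j)$. It follows that $s\in V(i)$ if and only if the DFA accepts $e_{i+1}\cdots e_n$ from $s$. Since $e_i=(B_i,\{0\})$, the constraint $\psi$ is equivalent to the test
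$$T(a)=\bigvee_B\Big(T_B(a)\wedge x.\big(s_0\cdot(B,\{0\})\big)\Big).$$
For $\neg\psi$, do the same with the negated sentence. This completes the induction.

Finally, add an initial location $q_0$ on a new top level, with $\delta(q_0,a)=T(a)$. By (2), the automaton accepts exactly when $\psi$ holds at position 1. All three steps are effective. ∎

## 4. Three variables suffice

**Theorem 2.** *Q3MSO defines all the languages of Theorem 1. Q2MSO does not.*

Formula (4) names both ends of a window at once. To name one end at a time, we use the familiar device of ordering the runs of a finite automaton and letting them merge. It appears for a different purpose in [3].

Let $B_1\cdots B_n$ be a word of labels. For $y\le z$, let $\varphi(y,z)$ be an MSO property of the suffix $B_y\cdots B_n$ with position $z$ marked. Take a morphism into a finite monoid $M$ that recognises this property, with accepting set $K$. Let $v(y,z)$ be the image of the marked suffix, and $g(y)$ the image of the unmarked letter $B_y$. Then
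$$\varphi(y,z)\iff v(y,z)\in K,\qquad\quad v(y,z)=g(y)\,v(y+1,z)\quad(y<z).\tag{6}$$

List the distinct values among $v(y,n),v(y,n-1),\dots,v(y,y)$ in order of first appearance, as $\ell_y[1],\ell_y[2],\dots$. Define $\mathrm{rk}(y,z)\le|M|$ by $\ell_y[\mathrm{rk}(y,z)]=v(y,z)$. A condition that mentions a missing list entry is false.

The conditions $\ell_y[h]=\mu$ and $\mathrm{rk}(y,z)=h$ only require counting first appearances up to $|M|$. So they are first-order in the predicates $v(y,\cdot)=\mu$, and hence are MSO properties of the suffix at $y$.

**Lemma 3.** *If $y<z$, then $\mathrm{rk}(y,z)\le\mathrm{rk}(y+1,z)$.*

*Proof.* Let $z'\ge z$ be largest with $v(y+1,z')=v(y+1,z)$. The set $\{v(y+1,u):u\ge z'\}$ has exactly $\mathrm{rk}(y+1,z)$ elements. Multiplying on the left by $g(y)$ gives the set $\{v(y,u):u\ge z'\}$, which is no larger. This set is an initial segment of $\ell_y$, and it contains $v(y,z')=v(y,z)$. ∎

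*Proof of Theorem 2.* For the first claim, we only need to replace (4). Take $\varphi(y,z)=L[y,z]$ and define
$$G_h=\exists z\,\forall y\,\big(y\le z\wedge \mathrm{rk}(y,z)\ge h\big),\qquad H_h=\exists y\,\forall z\,\big(y\le z\wedge \ell_y[h]\in K\big).$$
Both quantifiers range over $\mathrm{Win}_I(t)$. That is, they are metric quantifiers, with position $t$ excluded in the body.

These formulas are false on an empty window. Otherwise, let $y_0$ and $z_0$ be the first and last positions of the window. By Lemma 3, $G_h$ says that $\mathrm{rk}(y_0,z_0)\ge h$. The formula $H_h$ says that $\ell_{y_0}[h]\in K$. So (4) is equivalent to the Q3MSO formula
$$\bigvee_{1\le h\le|M|}\big(G_h\wedge\neg G_{h+1}\wedge H_h\big).$$

The second claim corresponds to the known separation of Rat from FRat (see [11]). Here is a direct proof.

For $0\le s\le N$, let $\rho_s$ have $N+1$ equal letters, at distinct times: one at 0, then $s$ in $(\frac12,1)$, then $N-s$ in $(1,\frac32)$. Any two positions after the first are at a distance in $(0,1)$. So at those positions the truth of every time constraint is independent of $s$.

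We claim that, as $s$ increases, each Q2MSO formula changes its value at position 1 a number of times bounded independently of $N$. By induction, the changes of its subconstraints cut $\{0,\dots,N\}$ into boundedly many intervals. On each of these, the set of positions satisfying the body is fixed. The range of the single metric quantifier, if there is one, varies monotonically with $s$. So the value changes at most once on each interval, which proves the claim.

But the RatMTL property "$|\mathrm{Win}_{(0,1)}(1)|$ is even" changes $N$ times. ∎

## 5. The other equivalences of [1]

An automaton is *partially ordered* if its locations carry a partial order such that $\delta(q,a)$ mentions only locations $\preceq q$ and never contains $x.q$. Such an automaton has loop-free resets.

QkFO is QkMSO without set variables. FRatMTL is RatMTL without Rat. A temporal formula is *star-free* if its languages are star-free over $2^S$. The alphabet $2^S$ matters here: over overlapping formulas, $(\varphi\varphi')^*$ can count modulo 2.

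An automaton is *conjunctive-disjunctive* (C⊕D) if its locations split into two kinds. Below, $\beta$ stands for a positive Boolean combination of atoms $x.p$.

- For a *disjunctive* $q$, each $\delta(q,a)$ is a disjunction of clauses $p\wedge\beta$ with $p$ disjunctive, and clauses $(x\in I)\wedge\beta$.
- For a *conjunctive* $q$, each $\delta(q,a)$ is a conjunction of clauses $p\vee\beta$ with $p$ conjunctive, and clauses $(x\notin I)\vee\beta$.

A bare $\beta$ is the case $I=[0,\infty)$. We negate the guard in conjunctive clauses so that the two kinds are dual, as the complementation argument in [1] requires.

A *guarded system* is a finite set of equations $Z\equiv\psi_Z$ whose variables act as extra propositions and occur on the right only inside modalities. By backward induction on positions, it has a unique solution on each word. It defines the words in which a designated variable holds at position 1. This is the form in which [1] proves its results on μRatMTL and μFRatMTL, after the standard passage between fixed-point formulas and equations.

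**Theorem 4** ([1, 3], except for $k=3$). *The formalisms in each line define the same languages.*

1. *Partially ordered automata; star-free RatMTL; QkFO, for any $k\ge3$.*
2. *C⊕D automata with loop-free resets; FRatMTL; Q2MSO.*
3. *Partially ordered C⊕D automata; star-free FRatMTL; Q2FO.*
4. *All automata; guarded RatMTL systems.*
5. *All C⊕D automata; guarded FRatMTL systems.*

*Lines 2, 3 and 5 remain true if singleton intervals are forbidden throughout.*

For lines 1 and 3 we use the classical theorems of Schützenberger, McNaughton–Papert and Kamp, in the form collected in [10]. *For a language of nonempty finite words, the following are equivalent: it is first-order definable; it is star-free; it is recognised by a finite aperiodic monoid; it is definable in LTL with strict until; it is accepted by a very weak (partially ordered) alternating automaton.*

### Proof of line 1

In Step 1, use the monoid of monotone maps $f:2^Q\to2^Q$ for which membership of $q$ in $f(X)$ depends only on $X\cap\{p:p\preceq q\}$. It contains every $f_{a,d,Y}$.

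Consider the sequence $X,f(X),f^2(X),\dots$. Once the coordinates strictly below $q$ are constant, coordinate $q$ evolves by a fixed monotone map on $\{0,1\}$. That map is constant or the identity, so coordinate $q$ is constant one step later. Hence $f^{|Q|}=f^{|Q|+1}$. The monoid is aperiodic, and the formula from Step 1 is star-free.

In Step 2 and Section 4, take $M$ aperiodic. The resulting formulas are then first-order.

In Step 3 the sentence is first-order, so we may replace the DFA by a very weak alternating automaton. Now $s\cdot e$ is a positive Boolean combination of states $\preceq s$. Formula (5) and its verification are unchanged, with "$s\cdot e\in W$" read as "$W$ satisfies $s\cdot e$". Placing the new locations above the old ones keeps the automaton partially ordered. ∎

### Proof of lines 2 and 3

The *dual* of an automaton swaps ∧ with ∨ and true with false, negates the guards, and complements $F$. By (1), this complements every $W(i,j)$. It exchanges the two kinds of location and preserves levels and partial orders.

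**Automata to FRatMTL.** Use the induction of Step 1, so that each $\beta$ is already expressed by an FRatMTL formula. The clauses $p\wedge\beta$ are the transitions of an NFA that reads the labels $(\sigma_j,V(j)\cap Q')$. Let $L_{q,p}$ be its language from $q$ to $p$. In line 3 this NFA is very weak, so $L_{q,p}$ is star-free.

Let $\mathit{last}$ say that there is no later position; this is a negated $\mathsf{FRat}$ with interval $[0,\infty)$. Unfolding (1), a disjunctive $q$ lies in $V(i)$ exactly when one of the following holds at $i$:

- $\mathit{last}$, if $q\in F$;
- $\mathsf{FRat}_{I,L_{q,p}}(\sigma{=}a\wedge\beta)$, for a clause $(x\in I)\wedge\beta$ of some $\delta(p,a)$;
- $\mathsf{FRat}_{[0,\infty),L_{q,p}}(\sigma{=}a\wedge\beta\wedge\mathit{last})$, for a clause $p'\wedge\beta$ of some $\delta(p,a)$ with $p'\in F$.

For a conjunctive $q$, apply this to the dual automaton and negate.

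**FRatMTL to Q2MSO.** Step 2 uses one metric quantifier for $\mathsf{FRat}$. The body is first-order when $L$ is star-free.

**Q2MSO to automata.** Follow Step 3, using tests over automata of the required class. By duality, these tests are closed under negation. So it suffices to treat $\psi(t)=\exists z{\in}t{+}I\ \varphi(t,z)$, adding a dummy quantifier with $I=[0,\infty)$ if there is none.

Every untimed MSO property of $B_y\cdots B_n$ is a test at $y$: use (5) without regions or guards, which is disjunctive. In line 3 we need only first-order properties, and we write these in LTL instead. If $T$ and $T'$ are tests, then "$T$ until $T'$" is the test $x.u$, where $u$ is a new non-final location with $\delta(u,a)=T'(a)\vee(u\wedge T(a))$.

Now apply the construction of Section 4 to $\varphi$, with $M$ aperiodic in line 3. We obtain tests expressing, at $y$,
$$A_h:\ \ell_y[h]\in K,\qquad C_{h,h'}:\ \ell_y[h]=g(y)\,\ell_{y+1}[h'],\qquad E_h:\ \ell_y[h]=v(y,y).$$
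Add non-final locations $u_1,\dots,u_{|M|}$ on a new top level, with
$$\delta(u_h,a)=\big(x\in I\wedge E_h(a)\big)\vee\bigvee_{h'\ge h}\big(u_{h'}\wedge C_{h,h'}(a)\big).$$
These locations are disjunctive and partially ordered.

Consider the test $T(a)=\bigvee_h\big(A_h(a)\wedge x.\delta(u_h,a)\big)$. It holds at $i$ exactly when there are $z\ge i$ with $\tau_z-\tau_i\in I$, and indices $h_i\le\dots\le h_z$, such that:

- $A_{h_i}$ holds at $i$;
- $C_{h_y,h_{y+1}}$ holds at each $y$ with $i\le y<z$;
- $E_{h_z}$ holds at $z$.

By (6), these conditions imply $v(i,z)=\ell_i[h_i]\in K$. Conversely, if $v(i,z)\in K$, the indices $h_y=\mathrm{rk}(y,z)$ satisfy them, and are non-decreasing by Lemma 3. So $T$ expresses $\psi$.

None of these translations introduces an interval other than $[0,\infty)$. ∎

### Proof of lines 4 and 5

**Automata to systems.** Take a variable $Z_q$ for each condition $q\in V(i)$. Use these variables in place of the induction hypothesis, in (3) for line 4 and in the FRatMTL translation above for line 5. The resulting equations are guarded. They are satisfied by $V$, which is therefore their unique solution.

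By (2), acceptance is a Boolean combination of propositions and the $Z_q$. Replacing each $Z_q$ in it by its right-hand side gives a guarded equation for the designated variable.

**Systems to automata.** First treat the variables as propositions, so that letters are pairs $(a,C)$ with $C$ a set of variables. Steps 2 and 3, or the proof of line 2, give an automaton with a test $U_C$ for each condition "$C=\{Z:\psi_Z\text{ holds here}\}$".

Neither this condition at $j$ nor $V(j)$ depends on the variables at $j$ itself. So $U_C(\sigma_j,\emptyset)$ evaluates the condition correctly. Over the original alphabet, put
$$\delta'(q,a)=\bigvee_C\big(U_C(a,\emptyset)\wedge\delta(q,(a,C))\big).$$

The new automaton on $\rho$ has the same sets $W(i,j)$ as the old one on $\rho$ labelled by the solution. This follows from (1) by downward induction on $j$: once $V(j)$ agrees, the tests $U_C$ select exactly the true label of $j$. Finish with an initial location whose transition on $a$ is the disjunction of the $U_C(a,\emptyset)$ over all $C$ containing the designated variable.

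In line 5, for conjunctive $q$ use the equivalent formula $\bigwedge_C\big(\overline U_C(a,\emptyset)\vee\delta(q,(a,C))\big)$, where $\overline U_C$ is a test for the negated condition. Both forms distribute into clauses of the required shape, and neither introduces an interval. ∎
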